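# Complete connections on $\mathfrak g$-manifolds and associated bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a principal connection on a $\mathfrak g$-manifold is complete if and only if it is induced on an associated space $P\times_HS$, where the Lie group $H$ acts on $P$ with discrete isotropy groups. Nothing is assumed about the orbit space or the holonomy. The result follows from a theorem on arbitrary foliations: the induced connections are exactly the complete connections with finite dimensional holonomy algebra. When the orbit space is a manifold, we also determine which incomplete principal connections can be completed together with the action.

**Table of contents**

1. Introduction
2. Parallel transport for foliations
3. The holonomy theorem
4. Complete principal connections on $\mathfrak g$-manifolds
5. Completions of incomplete connections

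## 1. Introduction

A $\mathfrak g$-manifold is a manifold $M$ with a homomorphism $\zeta:\mathfrak g\to\mathfrak X(M)$, where $\mathfrak g$ is a finite dimensional Lie algebra. A principal connection on $M$ is a $\mathfrak g$-invariant projection $\Phi$ of $TM$ onto the tangent spaces of the orbits. Alekseevsky and Michor [1, 6.7] proved that $M\to M/\mathfrak g$ is associated to a principal bundle, with $\Phi$ the induced connection, under three hypotheses:

1. the action is locally trivial;
2. $\Phi$ is complete;
3. the holonomy Lie algebra consists of complete vector fields.

They used Michor's theorem [12, 9.11], which treats any fiber bundle with a complete connection whose holonomy Lie algebra is finite dimensional and consists of complete vector fields; see also [13]. We determine what remains true when these hypotheses are removed.

Section 2 sets up parallel transport for a complete connection on a foliated manifold, in the sense of Blumenthal and Hebda [3]. The holonomy group acts on the universal cover $S$ of a leaf.

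In section 3 we prove that a finite dimensional holonomy algebra always consists of complete vector fields. So this hypothesis can be deleted from [12, 9.11] as well as from [1, 6.7]. We then prove the main theorem 3.4: *a connection on a foliated manifold is complete with finite dimensional holonomy algebra if and only if it is induced on an associated space $P\times_HS$.* Here $H$ acts on $P$ with discrete isotropy groups. If the leaves are the fibers of a submersion, $P$ is an ordinary principal bundle.

In section 4 we return to $\mathfrak g$-manifolds, where finite dimensionality is automatic. Theorem 4.1 says that *a principal connection is induced if and only if it is complete*. Thus (1) and (3) can both be omitted, and (2) is necessary. In particular every principal connection on a compact $\mathfrak g$-manifold is induced.

One might hope to dispense with (2) as well, by mapping $M$ into a larger $\mathfrak g$-manifold. In section 5 we show that this is false in general. When $M/\mathfrak g$ is a manifold we find the exact obstruction to completing both the action and the connection: a certain group of periods must be closed and of the right dimension. For incomplete connections over singular orbit spaces we have no criterion.

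Manifolds are smooth, Hausdorff and second countable. The manifold $M$ is connected, and curves are piecewise smooth.

## 2. Parallel transport for foliations

**2.1. Complete connections.** Let $M$ carry a foliation of codimension $q$. A *connection* is a projection $\Phi$ of $TM$ onto the tangent bundle of the foliation. Vectors in its image are *vertical* and vectors in its kernel are *horizontal*. With $\chi=\mathrm{Id}-\Phi$, the curvature is $R(\xi,\eta)=\Phi[\chi\xi,\chi\eta]$. A *distinguished chart* is a submersion $f:U\to\mathbb R^q$ whose fibers are the plaques.

A *rectangle* is a piecewise smooth map $\rho:[0,1]^2\to M$ such that all curves $\rho(\cdot,r)$ are horizontal and all curves $\rho(t,\cdot)$ are vertical. We call $\Phi$ *complete* if any horizontal curve $c$ and vertical curve $a$ with $c(0)=a(0)$ are the sides $\rho(\cdot,0)$ and $\rho(0,\cdot)$ of a rectangle. These are the Ehresmann connections of [3].

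Suppose that the leaves are the fibers of a surjective submersion $p:M\to N$. Then this is the usual notion [12, 9.9], [1, 6.6], that all horizontal lifts exist globally. Indeed, if they do, we let $\rho(\cdot,r)$ be the lift of $p\circ c$ through $a(r)$. Conversely, a curve in $N$ has some lift near each parameter value. Rectangles then give lifts over the same interval through all points above it, and finitely many such intervals cover $[0,1]$.

**2.2. Frames.** Let $u_0:S\to M$ be the universal covering of a leaf, and fix $s_0\in S$. A *frame* is a map $u:S\to M$ which is a covering of some leaf. For a vertical vector field $\eta$ along $u$ we put $u^*\eta=(Tu)^{-1}\circ\eta\in\mathfrak X(S)$.

A horizontal field $\xi$ along $u$ is *projectable* if $Tf\circ\xi$ is locally constant for each distinguished chart $f$. Such a field is determined by its value at one point.

A *family of frames* is a smooth map $w:A\times S\to M$ for which each $w_a$ is a frame. For $Y\in T_aA$ the field $\chi\,\partial_Yw$ is projectable, because $f\circ w_a$ is locally constant. We define $\theta^w\in\Omega^1(A;\mathfrak X(S))$ by
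$$\theta^w(Y)=w_a^*(\Phi\,\partial_Yw).$$
A curve of frames is *parallel* if $\theta^w=0$, that is, if all curves $t\mapsto w_t(s)$ are horizontal.

For a smooth family $h:A\times S\to S$ of diffeomorphisms put $\delta h(Y)=(\partial_Yh)\circ h_a^{-1}$. The chain rule gives
$$\theta^{w\circ h}=h^*(\theta^w+\delta h).\tag{1}$$

The formula $\Phi^w(Y,\eta)=\theta^w(Y)+\eta$ defines a connection on $A\times S\to A$ which is $w$-related to $\Phi$. Frölicher–Nijenhuis brackets of related forms are related [12, 8.15], so the two curvatures are $w$-related. The horizontal lift of $Y$ is $Y-\theta^w(Y)$, and therefore
$$w_a^*R(\partial_Yw,\partial_Zw)=-d\theta^w(Y,Z)+[\theta^w(Y),\theta^w(Z)].\tag{2}$$

In the rest of this section $\Phi$ is complete. The next lemma is essentially contained in [3].

**2.3. Lemma.** *Let $u$ be a frame and $c$ a horizontal curve with $c(0)=u(s)$. There is a unique parallel curve of frames $w_t$ with $w_0=u$ and $w_t(s)=c(t)$. If $c$ depends smoothly on parameters, so does $w$.*

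*Proof.* Subdivide a rectangle into cells lying in distinguished charts. In one cell all curves $\rho(\cdot,r)$ are horizontal lifts of the same curve in $\mathbb R^q$. By induction over the cells, a rectangle is determined by its initial sides $c$ and $a$, and depends smoothly on them.

Let $a_\lambda$ be a homotopy of vertical curves with fixed ends, and let $\rho_\lambda$ be the corresponding rectangles. The points $\rho_\lambda(t,1)$ stay in the leaf through $c(t)$. So $(t,\lambda)\mapsto\rho_\lambda(t,1)$ is a rectangle whose initial vertical side is constant. By uniqueness it does not depend on $\lambda$.

Since $S$ is simply connected, we may now define $w_t(s')=\rho(t,1)$, using $a=u\circ b$ for any curve $b$ from $s$ to $s'$. This is the only possible choice, and it has the stated smoothness.

Finally, $w_t$ lifts to a pointed map from $S$ to the universal cover of the leaf through $c(t)$. The reversed curve gives a map in the other direction. A reversed rectangle is again a rectangle, so the two maps are mutually inverse. Hence $w_t$ is a frame. ∎

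**2.4. Holonomy.** Let $P$ be the set of frames which can be joined to $u_0$ by a parallel curve. We define the *holonomy group* and the *holonomy algebra* by
$$H=\{h\in\mathrm{Diff}(S):u_0\circ h\in P\},$$
$$\mathfrak{hol}=\operatorname{span}\{u^*R(\xi,\eta):u\in P,\ \xi,\eta\text{ projectable along }u\}\subset\mathfrak X(S).$$
For a fiber bundle, $\mathfrak{hol}$ is the lift to $S$ of the space whose closure is the holonomy Lie algebra of [12, 9.10].

Composing a parallel curve with a fixed diffeomorphism gives a parallel curve. So for $u\in P$ we have $u\circ h\in P$ if and only if $h\in H$. It follows that $H$ is a group, that it acts on $P$ from the right, and that it preserves $\mathfrak{hol}$. The isotropy group of $u$ is the deck group of $u$.

Any two points of $M$ are joined by a chain of horizontal and vertical curves. By 2.3, the map
$$\mathrm{ev}:P\times S\to M,\qquad \mathrm{ev}(u,s)=u(s),$$
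is therefore onto. If $u(s)=u'(s')$, covering theory gives exactly one diffeomorphism $h$ with $u'=u\circ h$ and $h(s')=s$, and this $h$ lies in $H$. So the fibers of $\mathrm{ev}$ are the orbits of the free action $(u,s).h=(u\circ h,h^{-1}(s))$.

**2.5. Slices.** Let $u\in P$, and let $f$ be a distinguished chart with $f(u(s_0))=0$. For $v$ in a small ball $T\subset\mathbb R^q$ centered at $0$, lift $t\mapsto tv$ horizontally from $u(s_0)$. Let $\sigma_v$ be the end of the corresponding parallel curve starting at $u$. We call the family $\sigma:T\times S\to M$ a *slice* at $u$.

We have $f(\sigma_v(s_0))=v$. So the fields $\chi\,\partial_Y\sigma$ are all the projectable fields along $\sigma_v$, and they vanish nowhere if $Y\ne0$. In particular $\sigma$ is a local diffeomorphism.

**Lemma.**

1. *Let $w$ be a family of frames in $P$ with $w_{a_0}=\sigma_{v_0}\circ h_0$. Near $a_0$ there are a smooth map $v(a)$ and a smooth family $h_a\in H$, with values $v_0$ and $h_0$ at $a_0$, such that $w_a=\sigma_{v(a)}\circ h_a$.*
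2. *For each $Y\in T_vT$ there are smooth curves $v(t)$ in $T$ and $h_t$ in $H$ with $v'(0)=Y$, $h_0=\mathrm{Id}$ and $\delta h(\partial_t)=-\theta^\sigma(v'(t))$.*
3. *The space $\mathfrak{hol}$ is spanned by the values of $d\theta^\sigma$ at $0$, for all slices $\sigma$.*
4. *If $\mathfrak{hol}$ is finite dimensional, then $\theta^\sigma$ has values in $\mathfrak{hol}$.*

*Proof.* (1) A local inverse of $\sigma$ near $(v_0,h_0(s_0))$ gives smooth maps $v(a)$ and $s(a)$ with $w_a(s_0)=\sigma(v(a),s(a))$. By 2.4 there is a unique $h_a\in H$ with $w_a=\sigma_{v(a)}\circ h_a$ and $h_a(s_0)=s(a)$.

For a curve $b$ starting at $s_0$, the curve $(v(a),h_a\circ b)$ is a lift of $w_a\circ b$ through the local diffeomorphism $\sigma$. Such lifts depend smoothly on parameters, so $h$ is smooth.

(2) Let $w_t$ be the parallel curve starting at $\sigma_v$ along a smooth horizontal curve with initial velocity $\chi\,\partial_Y\sigma(v,s_0)$. By (1) we may write $w_t=\sigma_{v(t)}\circ h_t$ with $h_0=\mathrm{Id}$. Comparing horizontal parts gives $v'(0)=Y$. The formula for $\delta h$ is 2.2.(1) with $\theta^w=0$.

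(3) The curves $t\mapsto\sigma_{tv}$ are parallel, so $\theta^\sigma$ vanishes at $0$. By 2.2.(2) we get $u^*R(\partial_Y\sigma,\partial_Z\sigma)=-d\theta^\sigma_0(Y,Z)$.

(4) Consider the family $w_{(t,v)}=\sigma_{tv}$. Here $\theta^w(\partial_t)=0$, and $\theta^w(Y)=0$ at $t=0$. Integrating 2.2.(2) gives
$$\theta^\sigma_v(Y)=-\int_0^1\sigma_{tv}^*R(\partial_tw,\partial_Yw)\,dt .$$
The integrand lies in $\mathfrak{hol}$. ∎

## 3. The holonomy theorem

**3.1. Groups of diffeomorphisms.** Let $K$ be a group of diffeomorphisms of a manifold $S$, and let $\mathfrak k\subset\mathfrak X(S)$ be a finite dimensional $K$-invariant subspace. We call a smooth family $h$ in $K$ *admissible* if $\delta h$ has values in $\mathfrak k$. In that case $\delta h$ is a smooth $\mathfrak k$-valued form, since finitely many point evaluations separate the elements of $\mathfrak k$.

Because $\delta(hk)=\delta h+h_*\delta k$, products of admissible families are admissible. So the initial velocities of admissible curves starting at $\mathrm{Id}$ form a linear subspace $\mathfrak k'\subset\mathfrak k$.

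**Lemma.** *Suppose that $\mathfrak k'=\mathfrak k$. Then $\mathfrak k$ is a Lie algebra of complete vector fields. Moreover $K$ is a Lie group, possibly with uncountably many components, which acts smoothly on $S$ with $\mathfrak k$ as its space of fundamental vector fields. Admissible families are smooth maps into $K$.*

The argument adapts the classical one for smoothly arcwise connected subgroups of a Lie group [11, Appendix 4].

*Proof.* Choose admissible curves $h^1,\dots,h^m$ starting at $\mathrm{Id}$ whose initial velocities form a basis of $\mathfrak k$. Put $F_a=h^1_{a_1}\circ\dots\circ h^m_{a_m}$. Then $\delta F_a:\mathbb R^m\to\mathfrak k$ is an isomorphism for $a=0$, hence for all small $a$.

For $X\in\mathfrak k$, the ordinary differential equation
$$\delta F(a'(t))=X,\qquad a(0)=0,$$
has a solution for $|t|<\varepsilon$. For these $t$, the diffeomorphism $F_{a(t)}$ is the flow of $X$ on all of $S$. So $X$ is complete and its flow lies in $K$. Differentiating $(\mathrm{Fl}^X_t)^*Y\in\mathfrak k$ shows that $\mathfrak k$ is a Lie algebra.

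By a theorem of Palais [14], the flows of a finite dimensional Lie algebra of complete vector fields generate a connected Lie transformation group $K^0$ with these fundamental fields. Conjugation by an element of $K$ preserves $K^0$ and is linear in exponential coordinates. So $K$ is a Lie group with $K^0$ as an open subgroup.

Let $h$ be admissible. Along rays from a point $a_0$ of the parameter space, we solve in $K$ the equation with right logarithmic derivative $\delta h$ and initial value $h_{a_0}$. The solution is smooth. It equals $h$ by uniqueness for ordinary differential equations on $S$. ∎

**3.2. Proposition.** *Let $\Phi$ be complete and $\dim\mathfrak{hol}<\infty$. Then lemma 3.1 applies to $K=H$ and $\mathfrak k=\mathfrak{hol}$. In particular $\mathfrak{hol}$ consists of complete vector fields.*

*Proof.* By 2.5.(2) and (4), the space $\mathfrak k'$ contains all values of $\theta^\sigma$ for each slice $\sigma$. Being finite dimensional, it also contains all values of $d\theta^\sigma$. So $\mathfrak k'=\mathfrak{hol}$ by 2.5.(3). ∎

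That curvature fields are tangent to the holonomy group is familiar from Finsler geometry, where the fibers are compact and completeness is not an issue; see [9].

Finite dimensionality cannot be omitted. On $\mathbb R^3\to\mathbb R^2$ consider the connection spanned by $\partial_x$ and $\partial_y+\sin(xs^2)\partial_s$. It is complete, since its coefficients are bounded. Its curvature at $x=0$ is the incomplete field $s^2\partial_s$.

**3.3. Associated spaces.** Let a Lie group $H$ act from the right on a manifold $P$ with discrete isotropy groups $H_u$. Let $\omega$ be a *connection form* on $P$, that is, an equivariant $\operatorname{Lie}(H)$-valued 1-form which reproduces the generators of fundamental vector fields. Let $H$ also act from the left on a connected manifold $S$, so that the diagonal action on $P\times S$ is free and proper. We call the base of the principal bundle
$$\pi:P\times S\to P[S]=P\times_HS$$
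an *associated space*.

The distributions $0\times TS$ and $\ker\omega\times0$ are invariant. Together with the tangent spaces of the diagonal orbits they form a direct sum decomposition of $T(P\times S)$. So they descend to a foliation of $P[S]$ and a connection for it, the *induced connection*.

Each map $\pi_u=\pi(u,\cdot)$ is a covering of a leaf, with deck group $H_u$. The leaf space is $P/H$. If $P\to P/H$ is a principal bundle, these are the usual associated bundle and induced connection.

**3.4. Theorem.** *For a connection $\Phi$ on a connected foliated manifold $M$ the following are equivalent.*

1. *$\Phi$ is complete and its holonomy algebra is finite dimensional.*
2. *$M$, with its foliation and $\Phi$, is isomorphic to an associated space with its induced connection.*

*In this case one may take $P$, $H$ and $S$ as in 2.4. Then the Lie algebra of $H$ is anti-isomorphic to $\mathfrak{hol}$, and any two points of $P$ are joined by a horizontal curve. The isotropy groups on $P$ are the fundamental groups of the leaves.*

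*If the leaves are the fibers of a surjective submersion $p:M\to N$, one may instead take a fiber for $S$, its usual holonomy group for $H$, and a principal $H$-bundle over $N$ for $P$.*

*Proof.* (1) ⇒ (2). By 3.2, $H$ is a Lie group, and we identify $T_eH$ with $\mathfrak{hol}$.

*The manifold $P$.* For each slice $\sigma$ define
$$\psi_\sigma:T\times H\to P,\qquad\psi_\sigma(v,h)=\sigma_v\circ h .$$
The images of these maps cover $P$. They are locally injective. Indeed, if $\sigma_v\circ h=\sigma_{v'}\circ h'$ for two pairs close to a given one, then evaluation at $s_0$ gives $v=v'$ and $h(s_0)=h'(s_0)$, since $\sigma$ is a local diffeomorphism. Hence $h=h'$ by 2.4.

Suppose that $\psi_{\sigma'}(v'_0,h'_0)=\psi_\sigma(v_0,h_0)$. By 2.5.(1) we have $\sigma'_{v'}=\sigma_{v(v')}\circ k_{v'}$ near $v'_0$, with $v(v_0')=v_0$ and $k_{v'_0}h'_0=h_0$. By 2.2.(1),
$$\delta k=k_*\theta^{\sigma'}-v^*\theta^\sigma ,$$
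and this form has values in $\mathfrak{hol}$ by 2.5.(4). So $k$ is a smooth map into $H$. The transition map $(v',h')\mapsto(v(v'),k_{v'}h')$ is therefore smooth.

We obtain a smooth structure on $P$ for which all $\psi_\sigma$ are local diffeomorphisms. The action of $H$ is smooth with discrete isotropy groups, and $\mathrm{ev}$ is smooth. The maps $u\mapsto u(s)$ separate points, so $P$ is Hausdorff. Parallel curves are piecewise smooth in $P$, by 2.5.(1), 2.2.(1) and 3.1. So $P$ is connected.

*The bundle $\mathrm{ev}$.* Let $x\mapsto(v(x),s(x))$ be a local inverse of a slice $\sigma$, defined on $U\subset M$. The map
$$U\times H\to\mathrm{ev}^{-1}(U),\qquad(x,h)\mapsto(\sigma_{v(x)}\circ h,\ h^{-1}(s(x))),$$
is an equivariant local diffeomorphism, and it is bijective by 2.4. Such sets $U$ cover $M$. So $\mathrm{ev}$ is a principal $H$-bundle, and $M=P[S]$ as a foliated manifold.

A partition of unity on $M$ gives a Riemannian metric on the connected manifold $P\times S$. Hence $P\times S$ is second countable, and so are $P$ and $H$.

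*The connection.* View $\mathrm{ev}$ as a family of frames and put $\omega=\theta^{\mathrm{ev}}$. By 2.2.(1),
$$\psi_\sigma^*\omega=h^*\theta^\sigma+h^*\delta h=\operatorname{Ad}(h^{-1})\theta^\sigma+h^{-1}dh .$$
So $\omega$ is a connection form. By its definition, $T\mathrm{ev}$ maps $\ker\omega\times0$ into $\ker\Phi$. Both have rank $q$, so $\Phi$ is the induced connection. The horizontal curves in $P$ are the parallel curves of frames.

*The case of a submersion.* Let $w_t$ be a parallel curve and $d$ a deck transformation of $w_0$. Then $w_t(s)$ and $w_t(d(s))$ are horizontal lifts of the same curve in $N$ with the same initial point, so they coincide. Thus all points of $P$ have the same isotropy group $\Delta$, which is a discrete normal subgroup of $H$.

The group $H/\Delta$ acts freely on $P$, and its orbits are the fibers of the surjective submersion $u\mapsto p(u(s_0))$. So $P\to N$ is a principal $H/\Delta$-bundle [12, 10.3], and $M=P\times_{H/\Delta}(\Delta\backslash S)$. The elements of $P$ are the compositions of $u_0$ with parallel transports along curves in $N$. Hence $H/\Delta$ is the usual holonomy group of the fiber $\Delta\backslash S$.

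(2) ⇒ (1). The pullback of $\omega$ is a principal connection on the bundle $\pi$. So a horizontal curve $c$ in $P[S]$ has a global horizontal lift to $P\times S$. This lift is tangent to $\ker\omega\times0$, so it has the form $(u(t),s)$.

A vertical curve starting at $c(0)$ lifts through the covering $\pi_{u(0)}$ to a curve $b$ starting at $s$. Then $\pi(u(t),b(r))$ is the required rectangle, and $\Phi$ is complete.

Let $\kappa:\tilde S\to S$ be the universal covering. The parallel curves starting at a frame $\pi_u\circ\kappa$ have the form $\pi_{u(t)}\circ\kappa$. For the family $u\mapsto\pi_u\circ\kappa$, the field $\theta(Y)$ is the lift to $\tilde S$ of the fundamental field of $\omega(Y)$. By 2.2.(2), $\mathfrak{hol}$ lies in the finite dimensional Lie algebra of all such lifts. ∎

**3.5. Remarks.** For flat connections $H$ is discrete, and the theorem reduces to the known description of $M$ as a quotient of a product; see [2], [15]. The sets of points reached by horizontal curves were studied as substitutes for the holonomy bundle by Blumenthal and Hebda [4] and by Cairns [5], for connections preserving a geometric structure on the leaves. A related recognition problem for principal bundles is treated in [6].

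The theorem applies to every totally geodesic foliation of a complete Riemannian manifold. There the orthogonal projection is a complete connection, and parallel transport is isometric along the leaves [2], [3]. So $H$ consists of isometries of $S$. By 2.5.(2) and (3), $\mathfrak{hol}$ consists of Killing fields and is finite dimensional. Hence $M=P\times_HS$ with $H\subset\operatorname{Isom}(S)$. For Riemannian submersions this is Hermann's theorem [8].

## 4. Complete principal connections on $\mathfrak g$-manifolds

If a $\mathfrak g$-manifold has a principal connection, then its orbits form a foliation [1, 3.2], so 2.1 applies. We shall often use that two $\mathfrak g$-equivariant maps on a connected homogeneous $\mathfrak g$-manifold coincide if they agree at one point. In particular, a vector field commuting with a transitive action is determined by one of its values.

**4.1. Theorem.** *For a principal connection $\Phi$ on a connected $\mathfrak g$-manifold $M$ the following are equivalent.*

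1. *$\Phi$ is complete.*
2. *There is an associated space $P[S]$, where $S$ is a homogeneous $\mathfrak g$-manifold on which $H$ acts by $\mathfrak g$-automorphisms, and a $\mathfrak g$-equivariant diffeomorphism $P[S]\to M$ carrying the induced connection to $\Phi$.*

*In this case $M/\mathfrak g=P/H$, and $\mathfrak{hol}$ consists of complete vector fields. With the choices of 2.4, the group $H$ acts freely on $S$. The map $u\mapsto u(s_0)$ is then an injective immersion of $P$ onto the set of points joined to $u_0(s_0)$ by horizontal curves.*

*Proof.* (2) ⇒ (1) is contained in 3.4. Assume (1), and lift the action of $\mathfrak g$ to $S$ through $u_0$.

For a parallel curve $w$ and $X\in\mathfrak g$, let $\zeta^w_X$ be the vertical field on $[0,1]\times S$ which is $w$-related to $\zeta_X$. The Lie derivative of $\Phi^w$ along $\zeta^w_X$ has vertical values and is $w$-related to $\mathcal L_{\zeta_X}\Phi=0$. So it vanishes. Evaluating it on $\partial_t$ gives $\partial_t\zeta^w_X=0$.

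Thus all frames in $P$ are $\mathfrak g$-equivariant, and $H$ consists of $\mathfrak g$-automorphisms. By 2.5.(2), the values of $\theta^\sigma$ commute with the action of $\mathfrak g$. By 2.5.(3), so do the elements of $\mathfrak{hol}$. Hence $\dim\mathfrak{hol}\le\dim S$, and 3.2 and 3.4 apply. The map $\mathrm{ev}$ is equivariant because all frames in $P$ are.

Elements of $H$ and of $P$ are equivariant maps on $S$, so each is determined by its value at one point. This gives the freeness and the injectivity. In a chart $\psi_\sigma$, the map $u\mapsto u(s_0)$ is $(v,h)\mapsto\sigma(v,h(s_0))$, which is an immersion. Its image is as stated by 2.3. ∎

**4.2. Corollary.** *Let the orbits of $M$ be the fibers of a surjective submersion $p:M\to N$. Then every complete principal connection is induced by an irreducible connection on a principal bundle over $N$, whose structure group acts on the fiber by $\mathfrak g$-automorphisms. Moreover the following are equivalent.*

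1. *$M$ admits a complete principal connection.*
2. *$M\to N$ is associated to a principal bundle whose group acts on the fiber by $\mathfrak g$-automorphisms.*
3. *The action is locally trivial.*

*Proof.* The first assertion and (1) ⇒ (2) follow from 4.1 and the last part of 3.4. The implication (2) ⇒ (3) is clear.

Assume (3). Let $K$ be the group of $\mathfrak g$-automorphisms of the standard fiber, and let $\mathfrak k$ be the space of initial velocities of smooth curves in $K$ starting at $\mathrm{Id}$. This space is $K$-invariant. It commutes with $\mathfrak g$, so it is finite dimensional. Every smooth family in $K$ is admissible, since $\delta h(Y)$ is the initial velocity of a curve $h_{a(t)}\circ h_{a(0)}^{-1}$. So 3.1 applies.

As in [1, 3.2], glue the product connections of the bundle charts by a partition of unity on $N$. By 2.2.(1), the resulting principal connection is given in each chart by a form with values in $\mathfrak k$. Its horizontal lifts are obtained by integrating a time dependent right invariant vector field on the Lie group $K$. So they exist globally. ∎

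The last step needs the group $K$: on a general fiber bundle, convex combinations of complete connections can be incomplete [7].

**4.3. Corollary.** *If the action of $\mathfrak g$ is complete, in particular if $M$ is compact, then every principal connection satisfies 4.1.(2).*

*Proof.* By [14], the action integrates to a right action of a connected Lie group, and this action preserves $\Phi$. A vertical curve can be written as $a(r)=a(0).g(r)$ with $g(0)=e$. Then $\rho(t,r)=c(t).g(r)$ is the required rectangle. ∎

## 5. Completions of incomplete connections

In this section the orbits of $M$ are the fibers $M_n$ of a surjective submersion $p:M\to N$, and $\Phi$ is an arbitrary principal connection. Let $G$ be the simply connected Lie group with Lie algebra $\mathfrak g$.

**5.1. Completions and periods.** A *completion* of $(M,\Phi)$ is a $\mathfrak g$-equivariant local diffeomorphism
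$$j:M\to P\times_K(B\backslash G)$$
over $N$ which pulls the induced connection back to $\Phi$. Here $P\to N$ is a principal $K$-bundle with connection, $B\subset G$ is a closed subgroup, and the action of $K$ on $B\backslash G$ commutes with that of $G$. As for the completions of actions studied by Kamber and Michor [10], $j$ need not be injective.

We use the graph foliation of $G\times M$ from [1, 2.3]. It is spanned by the fields $(L_X,\zeta_X)$, where $L_X$ is left invariant. Left translations permute its leaves, and each leaf projects submersively onto an orbit. Put
$$G_x=\{k\in G:(k,x)\text{ lies on the leaf through }(e,x)\}.$$
This group is a countable union of cosets of the connected subgroup belonging to the isotropy algebra $\mathfrak g_x$; see [10, Theorem 7] and its proof. The stabilizer of the leaf through $(g,x)$ under left translations is $gG_xg^{-1}$.

If $f$ is a $\mathfrak g$-equivariant map into a right $G$-manifold, then differentiation shows that $f(x).g^{-1}$ is constant along the leaves. In particular $G_x$ fixes $f(x)$.

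Fix $x_0\in M$. Let $Q\subset G\times M$ be the set of points reached from $(e,x_0)$ by finitely many moves of two kinds: along a leaf, or along a curve $(g,c(t))$ with $c$ horizontal. The set $Q$ projects onto $M$. The *period group* of $\Phi$ is
$$\Lambda=\big\langle\, gG_xg^{-1}:(g,x)\in Q\,\big\rangle\subset G .$$

**5.2. Theorem.** *The pair $(M,\Phi)$ has a completion if and only if $\Lambda$ is a closed subgroup of $G$ with Lie algebra $\mathfrak g_{x_0}$. In that case one may take $B=\Lambda$ and $K=N_G(\Lambda)/\Lambda$.*

*Proof.* Let $j$ be a completion. Parallel transport in its target is $G$-equivariant, so isotropy groups are constant along horizontal curves there. The point $j(x).g^{-1}$ is constant under moves of the first kind, and it moves horizontally under moves of the second kind.

So for $(g,x)\in Q$, the point $j(x).g^{-1}$ has the same isotropy group $B'$ as $j(x_0)$. It is fixed by $gG_xg^{-1}$, and hence $\Lambda\subset B'$. The closed group $B'$ has Lie algebra $\mathfrak g_{x_0}$, and $\Lambda\supset G_{x_0}$ contains its identity component. Thus $\Lambda$ is open in $B'$, and therefore closed.

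Conversely, let $\Lambda$ be closed with Lie algebra $\mathfrak g_{x_0}$. Put $S'=\Lambda\backslash G$ and $K=N_G(\Lambda)/\Lambda$. Left multiplication by $K$ commutes with $G$ and makes $S'$ a principal $K$-bundle over $N_G(\Lambda)\backslash G$. We first note:

$(*)$ *If $(g,x)$ and $(g',x)$ lie in $Q$, then $g'g^{-1}\in N_G(\Lambda)$.*

Indeed, left translation by $g'g^{-1}$ preserves both kinds of moves and maps one point of $Q$ into $Q$. So it preserves $Q$, and it therefore normalizes $\Lambda$.

*The map $j$.* Cover $N$ by small balls $U_\alpha$. Choose $(g_\alpha,x_\alpha)\in Q$ with $x_\alpha$ over the center of $U_\alpha$. Lifting the rays horizontally from $x_\alpha$ gives a section $s_\alpha$ over $U_\alpha$ with $(g_\alpha,s_\alpha(n))\in Q$. For $y\in M_n$ define
$$d_\alpha(y)=\Lambda g,\qquad\text{where }(g,y)\text{ lies on the leaf through }(g_\alpha,s_\alpha(n)).$$
Note that $(g,y)\in Q$. Two choices of $g$ differ by a left factor in $gG_yg^{-1}\subset\Lambda$, so $d_\alpha$ is well defined.

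For $y=\mathrm{Fl}^{\zeta_{X_k}}_1\circ\dots\circ\mathrm{Fl}^{\zeta_{X_1}}_1(s_\alpha(n))$ we have
$$d_\alpha(y)=\Lambda g_\alpha\exp X_1\cdots\exp X_k .$$
Each point over $U_\alpha$ has this form with $X_k=0$, and there the dependence of $y$ on $(n,X_k)$ is submersive. So $d_\alpha$ is smooth and equivariant. The orbits have the same dimension as $S'$, so $(p,d_\alpha)$ is a local diffeomorphism into $U_\alpha\times S'$.

Let $n\in U_\alpha\cap U_\beta$ and $y\in M_n$. By $(*)$ there is a unique $\kappa_{\alpha\beta}(n)\in K$ with $d_\alpha(y)=\kappa_{\alpha\beta}(n)\,d_\beta(y)$. By equivariance this equation holds on all of $M_n$. Taking $y=s_\alpha(n)$ shows that $\kappa_{\alpha\beta}$ is smooth. This cocycle defines a principal $K$-bundle $P\to N$, and the maps $(p,d_\alpha)$ combine to a map $j:M\to P\times_KS'$.

*The connection.* For $\xi\in T_nU_\alpha$, let $C\xi$ be its horizontal lift along $M_n$. The bracket of $\zeta_X$ with the horizontal lift of a vector field is both horizontal and vertical, hence zero. So $Td_\alpha\circ C\xi:M_n\to TS'$ is equivariant.

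Choose a horizontal curve $c$ with $c'(0)=C\xi(y)$, and write $d_\alpha(y)=\Lambda g$ with $(g,y)\in Q$. Then $(g,c(t))\in Q$. By $(*)$ we have $d_\alpha(c(t))=\kappa(t)\Lambda g$ for a smooth curve $\kappa$ in $K$ starting at $e$.

Put $A_\alpha(\xi)=\kappa'(0)$. Then $Td_\alpha\circ C\xi$ agrees at $y$ with the fundamental field of $A_\alpha(\xi)$, composed with $d_\alpha$. By equivariance they agree on all of $M_n$. Since $K$ acts freely, $A_\alpha$ is a well defined smooth 1-form.

The local connection form $-A_\alpha$ therefore induces a connection on $U_\alpha\times S'$ whose pullback is $\Phi$. These induced connections are $G$-invariant, and on overlaps they agree at the points of $j(M)$. So they agree everywhere. As $K$ acts freely, the forms $-A_\alpha$ define a principal connection on $P$. ∎

**5.3. Corollary.** *Let $M$ be locally trivial. If $G_{x_0}$ is closed in $G$, then every principal connection has a completion. Otherwise none has.*

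*Proof.* If a completion exists, then $G_{x_0}$ is open in the closed group $B'$ above, so it is closed.

Conversely, let $G_{x_0}$ be closed. Its Lie algebra is then $\mathfrak g_{x_0}$, by the countability noted in 5.1. So it suffices to show that $\Lambda=G_{x_0}$. Since $gG_xg^{-1}$ is constant along the leaves, we only need to show that $G_x$ is constant along horizontal curves.

Take the orbit $F$ of $x_0$ as standard fiber. Define $d:F\to G_{x_0}\backslash G$ by $d(y)=G_{x_0}g$, where $(g,y)$ lies on the leaf through $(e,x_0)$. This map is equivariant, and $G_y$ is the isotropy group of $d(y)$.

In a bundle chart, a horizontal curve solves $y'=\Gamma_t(y)$, where $\Gamma_t\in\mathfrak X(F)$ commutes with $\mathfrak g$ [1, 6.1]. The map $Td\circ\Gamma_t$ is equivariant, so its value at $x_0$ is fixed by $G_{x_0}$. This value extends to a $G$-invariant vector field on $G_{x_0}\backslash G$, which is $d$-related to $\Gamma_t$. Thus $d(y(t))$ is an integral curve of a time dependent $G$-invariant vector field, and its isotropy group is constant. ∎

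**5.4. Examples.** Homogeneous $\mathfrak g$-manifolds for which $G_x$ is not closed are given in [10, Example 8]. So the second case of 5.3 occurs.

Without local triviality there is a further obstruction, which no single orbit detects. Let $\mathfrak g=\mathbb R$ act by $\partial_t$ on
$$M=\big((-\infty,-1)\times\mathbb R/\mathbb Z\big)\ \cup\ \big(\mathbb R\times(0,\tfrac12)\big)\ \cup\ \big((1,\infty)\times\mathbb R/\sqrt2\,\mathbb Z\big).$$
The three pieces are glued in the obvious way, with coordinates $(n,t)$. This is a Hausdorff surface with orbit space $\mathbb R$, and $\partial_n$ spans a flat principal connection. Every group $G_x$ is closed, but $\Lambda=\mathbb Z+\sqrt2\,\mathbb Z$ is dense in $\mathbb R$. So there is no completion.

In fact $M$ has no equivariant local diffeomorphism over $\mathbb R$ into any locally trivial $\mathfrak g$-manifold with orbit space $\mathbb R$. The standard fiber would be covered equivariantly by circles of lengths $1$ and $\sqrt2$, which is impossible.

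## References

1. D. V. Alekseevsky, P. W. Michor, *Differential geometry of $\mathfrak g$-manifolds*, Differential Geom. Appl. 5 (1995), 371–403.
2. R. A. Blumenthal, J. J. Hebda, *De Rham decomposition theorems for foliated manifolds*, Ann. Inst. Fourier 33 (1983), no. 2, 183–198.
3. R. A. Blumenthal, J. J. Hebda, *Ehresmann connections for foliations*, Indiana Univ. Math. J. 33 (1984), 597–611.
4. R. A. Blumenthal, J. J. Hebda, *An analogue of the holonomy bundle for a foliated manifold*, Tôhoku Math. J. 40 (1988), 189–197.
5. G. Cairns, *A general description of totally geodesic foliations*, Tôhoku Math. J. 38 (1986), 37–55.
6. Y. Chitour, E. Grong, F. Jean, P. Kokkonen, *Horizontal holonomy and foliated manifolds*, Ann. Inst. Fourier 69 (2019), 1047–1086.
7. M. del Hoyo, *Complete connections on fiber bundles*, arXiv:1512.03847.
8. R. Hermann, *A sufficient condition that a mapping of Riemannian manifolds be a fibre bundle*, Proc. Amer. Math. Soc. 11 (1960), 236–242.
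9. B. Hubicska, Z. Muzsnay, *Tangent Lie algebra of a diffeomorphism group and application to holonomy theory*, arXiv:1805.05265.
10. F. W. Kamber, P. W. Michor, *Completing Lie algebra actions to Lie group actions*, arXiv:math/0310308.
11. S. Kobayashi, K. Nomizu, *Foundations of differential geometry*, Vol. I, Interscience, 1963.
12. I. Kolář, P. W. Michor, J. Slovák, *Natural operations in differential geometry*, Springer, 1993.
13. P. W. Michor, *The relation between systems and associated bundles*, Ann. Mat. Pura Appl. 163 (1993), 385–399.
14. R. S. Palais, *A global formulation of the Lie theory of transformation groups*, Mem. Amer. Math. Soc. 22 (1957).
15. N. I. Zhukova, K. I. Sheina, *The structure of foliations with integrable Ehresmann connection*, Ufa Math. J. 14 (2022), no. 1, 20–36.
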